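\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hg}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Xs}{\mathcal{X}^\star}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathbb{K}}
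\newcommand{\Tr}{\mathbb{T}_{\mathbf r}}
\newcommand{\Sp}{\mathbb{S}_{\rm F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\df}{T_{\rm df}}
\newcommand{\Lm}{\Lambda_{\min}}
\newcommand{\ud}{\underline d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nF}[1]{\|#1\|_{\rm F}}
\newcommand{\nop}[1]{\|#1\|_{\rm op}}
\newcommand{\nd}[1]{\|#1\|_{\circ}}
\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nor}{nor}

\title{Low-Rank Tensor Estimation from Nonlinear Observations:\\
Global Convergence without a Condition Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a $d\times d\times d$ tensor $\Xs$ of Tucker rank at most $(r,r,r)$ from $n$ observations $y_i=f_i(\ip{\A_i}{\Xs})$ with Gaussian covariates. Chen, Ding, Xia and Yuan gave efficient algorithms for $n\gtrsim\kappa^6((rd)^{3/2}+r^4)$, where $\kappa$ is the condition number of $\Xs$. We prove that tensor iterative hard thresholding converges linearly from any starting point once $n\gtrsim rd^{3/2}+r^2d$. There is no dependence on $\kappa$ and no logarithmic factor, and the rank may be overspecified. For linear and ReLU observations, one draw of the covariates gives exact recovery of all such tensors. The proof rests on a second-order version of the restricted approximate invertibility condition. With an added refinement stage, we attain the minimax rate in single-index models from $O(\kappa^2rd^{3/2}+r^3)$ observations, and the optimal rate $(r^3+rd)/n$ in one-bit sensing, with no logarithmic loss, from $O(\kappa(rd^{3/2}+r^3))$ observations. Low-degree lower bounds indicate that, under noise, the dependence on the rank and on the smallest singular value is sharp, and that low rank does not help to initialize phase retrieval.
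\end{abstract}

\section{Introduction}
A tensor in $\mathbb R^{d_1\times d_2\times d_3}$ of Tucker rank $\mathbf r=(r_1,r_2,r_3)$ is described by about
\[\df:=r_1r_2r_3+r_1d_1+r_2d_2+r_3d_3\]
parameters, far fewer than its $D:=d_1d_2d_3$ entries. We wish to estimate such a tensor $\Xs$ from
\begin{equation}\label{model}
y_i=f_i(\ip{\A_i}{\Xs}),\qquad i\in[n].
\end{equation}
Throughout, the $\A_i$ have i.i.d.\ $N(0,1)$ entries, and the $f_i$ are i.i.d.\ copies of a possibly random function $f$, independent of the $\A_i$. Examples are linear and logistic regression, single-index models ($f$ unknown), ReLU regression ($f(a)=\max\{a,0\}$), one-bit sensing ($f=\sign$) and phase retrieval ($f=|\cdot|$).

\citet{cdxy} treated these models together through the tensor restricted approximate invertibility condition (T-RAIC). It makes Riemannian gradient descent converge from a ball of radius $c\Lm$ around $\Xs$, where $\Lm$ is the smallest positive singular value of the unfoldings of $\Xs$. Reaching this ball is expensive. Their end-to-end guarantees (Theorems 6.2--6.5 there) assume
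\begin{equation}\label{old}
n\gtrsim\kappa^6\big((\bar r\bar d)^{3/2}+\bar r^4\big),\qquad \bar r=\max_jr_j,\quad\bar d=\max_jd_j,
\end{equation}
need the exact rank, and apply to one fixed tensor. An arbitrarily small extra component in $\Xs$ makes \eqref{old} arbitrarily large, even without noise. This leads to the question:
\begin{center}
\emph{Can every low Tucker rank tensor, however ill-conditioned, be recovered\\ efficiently from order $d^{3/2}$ observations?}
\end{center}

\subsection{Our Contributions}
We show that it can. The T-RAIC measures the error of a gradient step against low-rank tensors. We also measure how far the Gram matrices of this error are from multiples of the identity. The two quantities together control the truncated higher-order SVD with no eigengap (Lemma \ref{lem:hosvd}), and so give global convergence (Theorem \ref{thm:global}). Our sample sizes are expressed through
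\[N:=\df+F\sqrt{\df},\qquad N_0:=\df+\bar r\sqrt D,\qquad \Gamma:=\sqrt D+\bar d,\qquad\text{where } F:=\max_j\sqrt{r_jD/d_j}.\]
Note that $N_0\le N\lesssim\bar r\bar d^{3/2}+\bar r^2\bar d\le2(\bar r\bar d)^{3/2}$. If $d_j=d$ and $r_j=r\le\sqrt d$, then $N\asymp N_0\asymp rd^{3/2}$. In that setting our results read as follows, each with high probability.
\begin{itemize}
\item \textbf{Linear and ReLU regression (Theorems \ref{thm:sim}, \ref{thm:relu}).} If $n\gtrsim rd^{3/2}$, the iterates started at zero satisfy $\nF{\X_t-\Xs}\le2^{-t}\nF{\Xs}$, simultaneously for all $\Xs$ of Tucker rank at most $\mathbf r$.
\item \textbf{Single-index models (Theorem \ref{thm:e2esim}).} If $n\gtrsim rd^{3/2}$, the error in estimating $\mu\Xs$ is $O(\sigma\sqrt{rd^{3/2}/n})$ for every $\kappa$. It is $O(\sigma\sqrt{\df/n})$ once $n\mu^2\Lm^2\gtrsim\sigma^2d^{3/2}$. Here $\mu$ and $\sigma$ are the signal and noise levels of $f$. Logistic regression with unknown, bounded norm is a corollary.
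\item \textbf{One-bit sensing (Theorems \ref{thm:1b}, \ref{thm:e2e1b}).} The error is $O(rd^{3/2}/n)$ for every $\kappa$, and this holds uniformly over $\Xs$ up to logarithms. It is $O(\df/n)$ once $n\gtrsim\kappa rd^{3/2}$. The earlier rate was $(\df/n)\log^{3/2}(n/\df)$, under \eqref{old}.
\end{itemize}
Section \ref{sec:lower} gives low-degree evidence that the three occurrences of $d^{3/2}$ in the second item cannot be lowered to $d^{3/2-\epsilon}$, at any rank. It gives the same kind of evidence against an efficient initialization for phase retrieval with $n\le D^{1-\epsilon}$, a problem left open by \citet{cdxy}.

\subsection{Related Works}
\paragraph{Tensor regression.} Table \ref{tab} lists guarantees for polynomial-time methods. Its first four rows are taken from \citet[Table 2]{tong}. Each earlier bound of order $d^{3/2}$ grows with $\kappa$, so to our knowledge our result is new already for linear observations. \citet{lz24} allow an overspecified rank in the linear model, given a warm start. Sample sizes linear in $d$ have been stated for Riemannian methods by deriving the accuracy of a spectral initialization from restricted isometry \citep{cai,zhou}. Remark \ref{rem:counter} shows that restricted isometry alone does not imply such accuracy, so we leave those bounds out.

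\begin{table}[ht]
\centering\small
\caption{Sample sizes for $d_j=d$ and $r_j=r$ (leading term in $d$, fixed link).}\label{tab}
\begin{tabular}{lll}
\toprule
Work & Models & Sample size\\
\midrule
\citet{mu} & linear & $rd^2$\\
\citet{hwz} & linear & $\kappa^4rd^{3/2}$\\
\citet{lz23} & linear & $\kappa^4r^{3/2}d^{3/2}$\\
\citet{tong} & linear & $\kappa^2r^{3/2}d^{3/2}$\\
\citet{cdxy} & single-index, logistic, ReLU, one-bit & $\kappa^6r^{3/2}d^{3/2}$\\
\midrule
This work & linear, ReLU (exact and uniform) & $rd^{3/2}$\\
& single-index, logistic (rate $\sqrt{\df/n}$) & $\kappa^2rd^{3/2}$\\
& one-bit (rate $\df/n$) & $\kappa rd^{3/2}$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Iterative hard thresholding.} Our basic algorithm is due to \citet{rss}. They proved convergence for linear observations assuming that each truncation is nearly optimal, and remarked that removing this assumption seems very difficult. We remove it for Gaussian covariates when $n\gtrsim N$.

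\paragraph{Techniques.} Gap-free error bounds for denoising one tensor with independent noise appear in \citet{hlwz}. Here the noise depends on the iterate, and it must be controlled over all iterates at once. Conditioning on a low-dimensional part of the covariates is used for spectral initialization by \citet{tong} and \citet{cdxy}. Our refinement step is one sweep of higher-order orthogonal iteration \citep{zx,lryz}. Localization in geometric stages comes from halfspace learning \citep{bl}. The low-degree calculation follows \citet{kwb} and \citet{damian}. For rank-one linear regression the $d^{3/2}$ barrier is due to \citet{lz24}.

\subsection{Notation and Organization}
The letters $C,c$ denote positive universal constants that may change from line to line, and $\lesssim,\gtrsim,\asymp$ hide such constants. We assume $1\le r_j\le d_j$, put $\ud=\min_jd_j$ and $\sign(0)=1$, and write $\Sp$ for the unit Frobenius sphere.

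Section \ref{sec:pre} defines the second-order condition, and Section \ref{sec:alg} derives global convergence from it. Section \ref{sec:models} treats the concrete models. Sections \ref{sec:anchor} and \ref{sec:e2e} obtain the optimal rates, and Section \ref{sec:lower} contains the lower bounds. The longer proofs are in the appendices.

\section{Preliminaries}\label{sec:pre}
\subsection{Tensors and Tucker Rank}
Let $\M_j(\X)\in\mathbb R^{d_j\times D/d_j}$ be the mode-$j$ unfolding, and define the mode product by $\M_j(\X\times_jP)=P\M_j(\X)$. The cone $\Tr$ consists of the tensors with $\operatorname{rank}\M_j(\X)\le r_j$ for all $j$. Let $\Lm(\X)$ and $\Lambda_{\max}(\X)$ be the smallest and largest positive singular values among the three unfoldings, and let $\kappa=\Lambda_{\max}/\Lm$. An omitted argument is $\Xs$. On $\Tr\cap\Sp$ we have $1\le\bar r\Lambda_{\max}^2$, so
\begin{equation}\label{kappa}
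\Lm^{-2}\le\kappa^2\bar r.
\end{equation}
All projectors are orthogonal. Let $Q_j(\Y)$ be the projector onto $r_j$ leading left singular vectors of $\M_j(\Y)$, with ties broken arbitrarily, and let $Q(\Y)$ be the triple of these. The truncated higher-order SVD (T-HOSVD) is
\[H(\Y):=\Y\times_{j=1}^3Q_j(\Y).\]

\subsection{A Second-Order Restricted Approximate Invertibility Condition}
Put $\K:=\{\V\in\mathbb T_{2\mathbf r}:\nF{\V}\le1\}$ and $\nd{\E}:=\sup_{\V\in\K}\ip{\E}{\V}$. The \emph{spread} $\spr(\E)\ge0$ is defined by
\[\spr(\E)^2:=\max_j\max_{P,P'}\big(\nF{\E\times_jP}^2-\nF{\E\times_jP'}^2\big),\]
where $P,P'$ are projectors of rank $r_j$. It vanishes when each $\M_j(\E)\M_j(\E)^\top$ is a multiple of the identity, however large that multiple is. Set
\[\Phi(\E):=\nd{\E}+\spr(\E),\qquad\text{so that }\Phi(a\E)=|a|\Phi(\E).\]

\begin{definition}[Second-order T-RAIC]\label{def}
A gradient map $\Hg$ satisfies the second-order T-RAIC on a set $\mathscr U$, with target $\X$ and tolerance $\nu\ge0$, if
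\[\Phi\big(\Hg(\U)-(\U-\X)\big)\le\tfrac1{28}\nF{\U-\X}+\nu\qquad\text{for all }\U\in\mathscr U.\]
\end{definition}
Replacing $\Phi$ by $\nd{\cdot}$ gives the T-RAIC of \citet{cdxy}.

\section{Tensor Iterative Hard Thresholding}\label{sec:alg}
We analyze the iteration
\begin{equation}\label{iht}
\X_{t+1}=H\big(\X_t-\Hg(\X_t)\big).
\end{equation}
When the target is known to have unit norm, we use
\begin{equation}\label{niht}
\X_{t+1}=\nor\big(H(\X_t-\Hg(\X_t))\big).
\end{equation}
Here $\nor(\Z)=\Z/\nF{\Z}$, and $\nor(0)$ is a fixed element of $\Tr\cap\Sp$. By the triangle inequality,
\begin{equation}\label{nor}
\nF{\nor(\Z)-\X}\le2\nF{\Z-\X}\qquad\text{for }\X\in\Sp.
\end{equation}

\begin{lem}[Gap-free perturbation bound]\label{lem:hosvd}
For every $\X\in\Tr$ and every $\E$,
\[\nF{H(\X+\E)-\X}\le7\nd{\E}+3\spr(\E).\]
\end{lem}
\begin{proof}See Appendix \ref{app:det}.\end{proof}

\begin{theorem}[Global convergence]\label{thm:global}
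Let $\X\in\Tr$, and let $\Hg$ satisfy the second-order T-RAIC on $\Tr$ with target $\X$ and tolerance $\nu$. Then for every $\X_0\in\Tr$ the iterates \eqref{iht} obey
\[\nF{\X_t-\X}\le2^{-t}\nF{\X_0-\X}+28\nu,\qquad t\ge0.\]
The same holds for \eqref{niht}, with $\Tr\cap\Sp$ in place of $\Tr$ throughout.
\end{theorem}
\begin{proof}
We have $\X_t-\Hg(\X_t)=\X-\E$ with $\E=\Hg(\X_t)-(\X_t-\X)$. In both cases Lemma \ref{lem:hosvd} and \eqref{nor} give $\nF{\X_{t+1}-\X}\le14\Phi(\E)\le\frac12\nF{\X_t-\X}+14\nu$. Iterate.
\end{proof}

\begin{rem}[The spread cannot be dropped]\label{rem:counter}
Take $d_j=d$, $r_j=1$, $\X=e_1\otimes e_1\otimes e_1$ and $\E=2(d-1)^{-1/2}\sum_{b\ge2}e_2\otimes e_b\otimes e_b$. Slices of elements of $\K$ have rank at most two, so $\nd{\E}\le\sqrt{8/(d-1)}$. But $Q_1(\X+\E)=e_2e_2^\top$, so $H(\X+\E)$ is orthogonal to $\X$. Moreover, the linear map $\mathscr L(\W)=\W+\ip{\E}{\W}\X$ has restricted isometry constant $O(d^{-1/2})$ on tensors of bounded Tucker rank, and $\mathscr L^*\mathscr L(\X)=\X+\E$.
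\end{rem}

\section{Applications to Concrete Models}\label{sec:models}
Each theorem in this section establishes the second-order T-RAIC, and its convergence statement then follows from Theorem \ref{thm:global}. Only an upper bound $\mathbf r$ on the Tucker rank is used.

\subsection{Tensor Single-Index Models}
\begin{assumption}\label{ass}
$\Xs\in\Tr\cap\Sp$. For $g\sim N(0,1)$ independent of $f$, we have $\mu:=\EE[gf(g)]>0$ and $\|f(g)-\mu g\|_{\psi_2}\le\sigma$, where $\|\cdot\|_{\psi_2}$ is the sub-Gaussian norm.
\end{assumption}
These are the conditions on $f$ in \citet{cdxy}. They give $\EE[y_i\A_i]=\mu\Xs$. We use
\begin{equation}\label{gsim}
\Hg(\U)=\frac1n\sum_{i=1}^n(\ip{\A_i}{\U}-y_i)\A_i.
\end{equation}

\begin{theorem}[Single-index and linear models]\label{thm:sim}
Let $n\ge CN$. Each of the following holds with probability at least $1-Ce^{-\df}$.
\begin{enumerate}
\item[(i)] Under Assumption \ref{ass}, \eqref{gsim} satisfies the second-order T-RAIC on $\Tr$ with target $\mu\Xs$ and tolerance $C\sigma\sqrt{N/n}$. Hence \eqref{iht} with $\X_0=0$ gives
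\[\nF{\X_t-\mu\Xs}\le2^{-t}\mu+C\sigma\sqrt{N/n},\qquad t\ge0.\]
\item[(ii)] If $y_i=\ip{\A_i}{\Xs}$, the condition holds with target $\Xs$ and tolerance $0$ for all $\Xs\in\Tr$ simultaneously. Hence $\X_0=0$ gives $\nF{\X_t-\Xs}\le2^{-t}\nF{\Xs}$.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix \ref{app:sim}.\end{proof}

\subsection{Tensor ReLU Regression}
For $y_i=\max\{\ip{\A_i}{\Xs},0\}$ we take the least-squares gradient on the uncensored observations,
\begin{equation}\label{grelu}
\Hg(\U)=\frac2n\sum_{i:\,y_i>0}(\ip{\A_i}{\U}-y_i)\A_i.
\end{equation}

\begin{theorem}[ReLU regression]\label{thm:relu}
Let $n\ge CN$. With probability at least $1-Ce^{-\df}$, for all $\Xs\in\Tr\setminus\{0\}$ simultaneously, \eqref{grelu} satisfies the second-order T-RAIC on $\Tr$ with target $\Xs$ and tolerance $0$. Hence \eqref{iht} with $\X_0=0$ gives
\[\nF{\X_t-\Xs}\le2^{-t}\nF{\Xs},\qquad t\ge0.\]
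\end{theorem}
\begin{proof}See Appendix \ref{app:relu}.\end{proof}

\subsection{One-Bit Tensor Sensing}
For $y_i=\sign(\ip{\A_i}{\Xs})$ we use the same gradient as \citet{cdxy},
\begin{equation}\label{g1b}
\Hg(\U)=\frac{\sqrt{\pi/2}}n\sum_{i=1}^n\big(\sign(\ip{\A_i}{\U})-y_i\big)\A_i.
\end{equation}

\begin{theorem}[Uniform one-bit sensing]\label{thm:1b}
Let $n\ge CN$ and $\nu=C(N/n)\log^{7/2}(n/\df)$. With probability at least $1-Ce^{-\df}$, for all $\Xs\in\Tr\cap\Sp$ simultaneously, \eqref{g1b} satisfies the second-order T-RAIC on $\Tr\cap\Sp$ with target $\Xs$ and tolerance $\nu$. Hence \eqref{niht} gives $\nF{\X_t-\Xs}\le2^{1-t}+28\nu$ from every $\X_0\in\Tr\cap\Sp$.
\end{theorem}
\begin{proof}See Appendix \ref{app:1b}.\end{proof}

\section{Spectral Anchors}\label{sec:anchor}
The error floors in Theorems \ref{thm:sim} and \ref{thm:1b} involve $N$ rather than $\df$. To lower them, we compress two modes before truncating the third. Given a triple $Q=(Q_1,Q_2,Q_3)$ of projectors of ranks $r_j$, called \emph{anchors}, define
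\[H_Q(\Y):=\Y\times_{j=1}^3\widetilde P_j,\]
where $\widetilde P_j$ projects onto $r_j$ leading left singular vectors of $\M_j(\Y\times_{k\ne j}Q_k)$.

We call $Q$ \emph{aligned} with $\X$ if $\|(I-Q_j)u\|_2\le\|u\|_2/\sqrt2$ for every $j$ and every $u$ in the column space of $\M_j(\X)$. Put $b(Q,\X):=0$ in that case, and $b(Q,\X):=\sum_j\nF{\X\times_j(I-Q_j)}$ otherwise.

\begin{lem}\label{lem:anchor}
For all $\X\in\Tr$, $\E$ and $Q$, we have $\nF{H_Q(\X+\E)-\X}\le19\nd{\E}+2b(Q,\X)$.
\end{lem}
\begin{proof}See Appendix \ref{app:det}.\end{proof}

One gradient step on fresh data supplies good anchors.

\begin{pro}\label{pro:fresh}
Fix $\U\in\Tr$ and $\ell\ge1$, and let $\Y=\U-\Hg(\U)$. Consider either of two settings:
\begin{enumerate}
\item[(i)] Assumption \ref{ass} holds, $\Hg$ is \eqref{gsim}, $\Z=\mu\Xs$, $s\ge\sigma+\nF{\U-\Z}$ and $n\ge\ell\ud$;
\item[(ii)] the observations are one-bit, $\Hg$ is \eqref{g1b}, $\Z=\Xs$, $\U,\Z\in\Tr\cap\Sp$ and $s^2\ge\max\{\nF{\U-\Z},\ell\ud/n\}$.
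\end{enumerate}
With probability at least $1-Ce^{-\ell\ud}$,
\[\nd{\Y-\Z}\le Cs\sqrt{\ell\df/n},\qquad \nF{H(\Y)-\Z}+b(Q(\Y),\Z)\le Cs\sqrt{\ell N_0/n},\]
and $b(Q(\Y),\Z)=0$ if $n\Lm(\Z)^2\ge C\ell s^2\Gamma$.
\end{pro}
\begin{proof}See Appendix \ref{app:fresh}.\end{proof}

\section{End-to-End Algorithms with Optimal Rates}\label{sec:e2e}
In this section $\Xs$ is fixed, and the sample is split into two halves of size $m=\lfloor n/2\rfloor$.

\subsection{Tensor Single-Index Models and Logistic Regression}
Run $t$ steps of \eqref{iht} from zero on the first half. Form $\Y=\X_t-\Hg(\X_t)$ with the second half, and output $\widehat\X=H_{Q(\Y)}(\Y)$. Put $\sigma_t:=\sigma+2^{-t}\mu$, so that $\sigma_t\le2\sigma$ for $t\ge\log_2(\mu/\sigma)$.

\begin{theorem}[Single-index models]\label{thm:e2esim}
Under Assumption \ref{ass}, let $n\ge CN$, or let $t=0$ and $n\ge C\df$. With probability at least $1-Ce^{-\ud}$,
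\[\nF{\widehat\X-\mu\Xs}\le\begin{cases}C\sigma_t\sqrt{N_0/n}&\text{always},\\[2pt]
C\sigma_t\sqrt{\df/n}&\text{if }n\mu^2\Lm^2\ge C\sigma_t^2\Gamma.\end{cases}\]
\end{theorem}
\begin{proof}
We have $\nF{\X_t-\mu\Xs}\le\sigma_t$, by Theorem \ref{thm:sim} or trivially if $t=0$. Condition on the first half and apply Proposition \ref{pro:fresh}(i) to the second, with $\ell=1$ and $s=2\sigma_t$. Lemma \ref{lem:anchor} finishes the proof.
\end{proof}
By \eqref{kappa}, the second case applies when $n\gtrsim(\sigma_t/\mu)^2\kappa^2\bar r\Gamma$. Its rate is minimax optimal already for linear regression \citep[Theorem 5]{islet}.

The next corollary replaces the known-norm assumption of \citet{cdxy} in logistic regression by an upper bound on the norm. We do not optimize the dependence on that bound.

\begin{coro}[Logistic regression]
Let $\mathbb P(y_i=1\mid\A_i)=\varsigma(\ip{\A_i}{\Xs})$ with $y_i\in\{0,1\}$ and $\varsigma(a)=(1+e^{-a})^{-1}$. Suppose $\Xs\in\Tr$, $0<\nF{\Xs}\le R$ and $n\ge C\df$. A polynomial-time estimator given only $R$ and $\mathbf r$ has, with probability at least $1-Ce^{-\ud}$, error at most $C_R\sqrt{N_0/n}$, and at most $C_R\sqrt{\df/n}$ if $n\Lm^2\ge C_R\Gamma$. Here $C_R$ depends only on $R$.
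\end{coro}
\begin{proof}
Let $\rho=\nF{\Xs}$. Assumption \ref{ass} holds for $\Xs/\rho$ with $\mu(\rho)=\EE[g\varsigma(\rho g)]\le1$ and $\sigma\le C$. So Theorem \ref{thm:e2esim} with $t=0$ estimates $\Psi(\Xs)$, where $\Psi(\X)=\mu(\nF{\X})\X/\nF{\X}$. We have $\mu(0)=0$ and $\mu'(\rho)=\EE[g^2\varsigma'(\rho g)]\ge c_R>0$ on $[0,R]$. Hence $\Lm(\Psi(\Xs))\ge c_R\Lm$, and the radial map $\Psi^{-1}$ is $c_R^{-1}$-Lipschitz on the ball of radius $\mu(R)$. Project $\widehat\X$ onto that ball and apply $\Psi^{-1}$.
\end{proof}

\subsection{One-Bit Tensor Sensing}
Let $K=\lceil\log_4m\rceil$. From each half take disjoint batches of sizes $m_\ell=\lfloor m2^{-\ell}\rfloor$, $\ell\in[K]$. A \emph{pass} with truncation map $R$ starts at any $\U\in\Tr\cap\Sp$ and, for $\ell=K,K-1,\dots,1$, updates
\[\U\leftarrow\nor\big(R(\U-\Hg_\ell(\U))\big),\]
where $\Hg_\ell$ is \eqref{g1b} computed on batch $\ell$. Make one pass over the first half with $R=H$, and let $Q$ be the projectors used in its last T-HOSVD. Then make one pass over the second half with $R=H_Q$, and output the result $\widehat\X$.

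\begin{theorem}[One-bit sensing]\label{thm:e2e1b}
Let $\Xs\in\Tr\cap\Sp$ and $n\ge8$. With probability at least $1-Ce^{-\ud}$,
\[\nF{\widehat\X-\Xs}\le\begin{cases}CN_0/n&\text{always},\\[2pt]
C\df/n&\text{if }n\Lm\ge C\sqrt{N_0\Gamma}.\end{cases}\]
\end{theorem}
\begin{proof}
Let $(M,\beta)=(N_0,0)$ in the first pass and $(M,\beta)=(\df,8b(Q,\Xs))$ in the second. For a constant $C_1\ge2$ put $\epsilon_\ell=C_14^\ell M/m$ and $\Delta_\ell=\epsilon_\ell+\beta$. Since $2^K\le m$, we have $m_\ell\ge m2^{-\ell-1}$, and therefore $\ell M/m_\ell\le\epsilon_\ell/C_1$.

We claim that the error before step $\ell$ is at most $\Delta_\ell$, and that the final error is at most $\Delta_0$. This is true at the start because $\epsilon_K\ge2$. Suppose it holds before step $\ell$. Condition on the past and apply Proposition \ref{pro:fresh}(ii) to batch $\ell$ with $s^2=\Delta_\ell$. By \eqref{nor}, and Lemma \ref{lem:anchor} in the second pass, the new error is at most
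\[C\sqrt{\Delta_\ell\,\ell M/m_\ell}+\beta/2\le C\Delta_\ell/\sqrt{C_1}+\beta/2\le\Delta_\ell/4+\beta/2\le\Delta_{\ell-1},\]
provided $C_1$ is large. The failure probabilities sum to at most $\sum_\ell Ce^{-\ell\ud}\lesssim e^{-\ud}$. Thus
\[\nF{\widehat\X-\Xs}\le C_1\df/m+8b(Q,\Xs).\]
In the last step of the first pass, $\ell=1$, $s^2\asymp N_0/n$ and $m_1\asymp n$. For that step Proposition \ref{pro:fresh} gives $b(Q,\Xs)\le CN_0/n$, and $b(Q,\Xs)=0$ if $n^2\Lm^2\ge CN_0\Gamma$.
\end{proof}

\begin{rem}[Optimality]
By \eqref{kappa}, the second case applies when $n\gtrsim\kappa(\bar r\bar d^{3/2}+\bar r^3)$. If $\mathbf r$ is the Tucker rank of some tensor, then $\Tr$ contains a linear subspace of dimension at least $\df/4$. The lower bound for learning halfspaces \citep{long} then shows that the rate $\df/n$ is minimax optimal.
\end{rem}

\section{Computational Lower Bounds}\label{sec:lower}
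Let $\Z=u_1\otimes u_2\otimes u_3$, with independent $u_j$ uniform on $\{\pm d_j^{-1/2}\}^{d_j}$. Under $\mathbb P_1$ the data follow \eqref{model} with $\Xs=\Z$. Under $\mathbb P_0$ the $y_i$ have the same law but are independent of the $\A_i$. Define
\[\mathrm{Adv}_k:=\sup_p\frac{\EE_1p}{(\EE_0p^2)^{1/2}},\]
where $p$ ranges over nonzero polynomials of degree at most $k$ in the covariates whose coefficients are square-integrable functions of $(y_i)_{i\le n}$. Boundedness of $\mathrm{Adv}_k$ for $k$ a power of the dimension is a standard form of evidence that no polynomial-time test succeeds \citep{kwb}.

\begin{theorem}[Low-degree bounds]\label{thm:low}
Let $k\le n$. Then $\mathrm{Adv}_k^2\le1/(1-q)$ whenever $q<1$, where
\begin{enumerate}
\item[(i)] $q=2en\lambda^2\sqrt{k/D}$ if $f(a)=\lambda a+\varepsilon$ with $\varepsilon\sim N(0,1)$;
\item[(ii)] $q=4enk^2/D$ if $f(a)$ and $f(-a)$ have the same law for every $a$.
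\end{enumerate}
\end{theorem}

The rank-one testing problem in (i) reduces to estimation at rank $r$.

\begin{pro}\label{pro:red}
Let $d_j=d\ge C$, $r\le d$, $0<\lambda\le1$ and $n\lambda^2\ge Cr$. Let $\X=\lambda\sum_{l\le r}\Z_l$ with i.i.d.\ copies $\Z_l$ of $\Z$. Suppose that an estimator based on $n$ observations $y_i=\ip{\A_i}{\X}+\varepsilon_i$ achieves $\nF{\widehat\X-\X}\le\lambda\sqrt r/10$ with probability at least $0.9$. Then one call to it, plus polynomial time, tests $\mathbb P_0$ against $\mathbb P_1$ in case (i) from $2n$ observations, with both error probabilities at most $1/4$.
\end{pro}
Both results are proved in Appendix \ref{app:low}.

\begin{rem}[Conditional consequences]
Assume that these testing problems admit no such polynomial-time test when $\mathrm{Adv}_k\to1$ for $k$ a fixed power of $D$. This hypothesis is unproved, and the rest of the remark depends on it. Fix $\epsilon\in(0,1/2)$.

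Take $n\ge d^{3/2-\epsilon}$, $\lambda^2=d^{3/2-\epsilon}/n$ and $k=\lfloor d^\epsilon\rfloor$, so that $q\to0$ in (i). For $r\le cd$ the three factor matrices of $\X$ are well conditioned with high probability, so $\kappa(\X)=O(1)$ and $n\Lm(\X)^2\asymp d^{3/2-\epsilon}$. Yet no efficient estimator attains error $\frac1{10}\sqrt{rd^{3/2-\epsilon}/n}$. For $r\le\sqrt d$ this matches, up to $d^\epsilon$, both the first rate in Theorem \ref{thm:e2esim} and its threshold on $\Lm$. The choice $n\asymp rd^{3/2-\epsilon}$ gives $\nF{\X}\asymp1$ and matches the sample size $N\asymp rd^{3/2}$.

In phase retrieval, a unit tensor $\W$ with $|\ip{\W}{\Z}|\ge c$ yields a test. Indeed, on fresh data the average of $(y_i^2-1)(\ip{\A_i}{\W}^2-1)$ has variance $O(1/n)$, mean $2\ip{\W}{\Z}^2$ under $\mathbb P_1$, and mean $0$ under $\mathbb P_0$. So (ii) rules out an efficient initialization from $n\le D^{1-\epsilon}$ observations, even at rank one. Matrices are the case $d_3=1$.
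\end{rem}

\section{Concluding Remarks}
Adding the spread to the T-RAIC turns a local theory into a global one and removes the condition number from exact recovery. Several questions remain. We do not know whether the term $r^2d$ in $N$, which dominates for $r>\sqrt d$, is needed for uniform recovery. Our evidence for the factor $r$ uses additive noise, so it does not cover noiseless linear, ReLU or one-bit observations, and we have no lower bound for the threshold on $\Lm$ in Theorem \ref{thm:e2e1b}. Finally, the proofs use rotation invariance, and other designs such as tensor completion would need a different bound on the spread.

\appendix
\section{Proofs of the Perturbation Bounds (Lemmas \ref{lem:hosvd}, \ref{lem:anchor})}\label{app:det}
Let $\X\in\Tr$. For any projectors $P_j$ of ranks $r_j$, the tensor $\E\times_{j=1}^3P_j$ is the projection of $\E$ onto a subspace contained in $\Tr$, so its norm is at most $\nd{\E}$. Telescoping over the modes then gives
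\begin{equation}\label{tele}
\nF{(\X+\E)\times_{j=1}^3P_j-\X}\le\nd{\E}+\sum_j\nF{\X\times_j(I-P_j)}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:hosvd}]
Fix $j$. Let $\widehat P=Q_j(\X+\E)$, let $P$ be a projector of rank $r_j$ with $\X\times_jP=\X$, and put $a=\nF{\X\times_j(I-\widehat P)}$. By the choice of $\widehat P$,
\[\nF{(\X+\E)\times_j\widehat P}^2\ge\nF{(\X+\E)\times_jP}^2.\]
Expand both sides. The cross terms combine to $-2\ip{\X\times_j(I-\widehat P)}{\E}$, and $\X\times_j(I-\widehat P)\in\Tr$. Hence
\begin{equation}\label{basic}
a^2\le2a\nd{\E}+\nF{\E\times_j\widehat P}^2-\nF{\E\times_jP}^2.
\end{equation}
Thus $a\le2\nd{\E}+\spr(\E)$. Insert this into \eqref{tele}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:anchor}]
Fix $j$, and apply \eqref{basic} to $\X'=\X\times_{k\ne j}Q_k$ and $\E'=\E\times_{k\ne j}Q_k$, for which $\widehat P=\widetilde P_j$. Both $\nd{\E'}$ and $\nF{\E'\times_j\widetilde P_j}$ are at most $\nd{\E}$. Therefore $\W=\X\times_j(I-\widetilde P_j)$ satisfies $\nF{\W\times_{k\ne j}Q_k}\le3\nd{\E}$. In general this gives
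\[\nF{\W}\le3\nd{\E}+\nF{\X-\X'}\le3\nd{\E}+\sum_{k\ne j}\nF{\X\times_k(I-Q_k)}.\]
Now suppose $Q$ is aligned with $\X$. For $k\ne j$, the mode-$k$ fibers of $\W$ lie in the column space of $\M_k(\X)$, and products in other modes preserve this. Each of the two $Q_k$ therefore keeps at least a fraction $1/\sqrt2$ of the norm, so $\nF{\W}\le6\nd{\E}$. In either case \eqref{tele} yields the claim.
\end{proof}

\section{Proofs of the Second-Order T-RAICs (Theorems \ref{thm:sim}--\ref{thm:1b})}
We use the Chernoff, Bernstein, Hanson--Wright, Chevet and Gaussian concentration inequalities in their textbook forms \citep{ver}. The finite sets $\mathscr V$, $\mathfrak M$ and $\mathscr N_k$ are those of Lemma \ref{lem:nets}. We write $L=\lceil\log_2(n/\df)\rceil$, so that $2^{-L}\le\df/n<2^{1-L}$.

\subsection{Ridge Sums}
For a deterministic subspace $S$ with projector $\Pi_S$, let $\mathscr F_S$ be the $\sigma$-field generated by $(f_i,\Pi_S\A_i)_{i\le n}$. A \emph{ridge sum} is a random tensor
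\[\E=\frac1n\sum_{i=1}^nz_i\A_i-\B,\]
where $S$ is spanned by at most three deterministic elements of $\mathbb T_{2\mathbf r}$, the vector $z$ is $\mathscr F_S$-measurable, and $\B\in S$ is deterministic. Put $\alpha(\E):=\|z\|_2/n$. The tensors $\Pi_S^\perp\A_i$ are independent of $\mathscr F_S$. So, conditionally on $\mathscr F_S$, the tensor $\Pi_S\E$ is fixed and
\begin{equation}\label{cond}
\E\overset{d}{=}\Pi_S\E+\alpha(\E)\,\Pi_S^\perp\G,\qquad\G\text{ a standard Gaussian tensor}.
\end{equation}

\begin{lem}[One ridge sum]\label{lem:one}
Let $t\ge1$, and let $\E$ be a ridge sum with i.i.d.\ pairs $(z_i,\A_i)$ and $\B=\EE[z_i\A_i]$. Suppose that either
\begin{enumerate}
\item[(i)] $\|z_i\|_{\psi_2}\lesssim s$ and $t\le n$; or
\item[(ii)] $z_i=\sqrt{\pi/2}\,(\sign\ip{\A_i}{\U}-\sign\ip{\A_i}{\X})$ for fixed $\U,\X\in\Tr\cap\Sp$ spanning $S$, and $s^2\ge\max\{\nF{\U-\X},t/n\}$. In this case $\B=\U-\X$.
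\end{enumerate}
Then with probability at least $1-Ce^{-t}$,
\[\alpha(\E)\le Cs/\sqrt n,\qquad\nF{\Pi_S\E}\le Cs\sqrt{t/n},\qquad\nd{\E}\le Cs\sqrt{(\df+t)/n}.\]
\end{lem}
\begin{proof}
Let $\W$ range over an orthonormal basis of $S$. In case (i), the first two bounds are Bernstein's inequality for the sub-exponential variables $z_i^2$ and $z_i\ip{\A_i}{\W}$.

In case (ii), $\mathbb P(z_i\ne0)=\pi^{-1}\arccos\ip{\U}{\X}\le s^2$. The Chernoff bound gives $\|z\|_2^2\le C(ns^2+t)\le Cns^2$. The event $\{z_i\ne0\}$ depends only on the direction of $\Pi_S\A_i$, which is independent of its length. Hence $\EE|z_i\ip{\A_i}{\W}|^p\le s^2C^pp!$ for integers $p\ge2$. The moment form of Bernstein's inequality gives $\nF{\Pi_S\E}\le C(s\sqrt{t/n}+t/n)\le Cs\sqrt{t/n}$.

For the third bound, Jensen's inequality and Lemma \ref{lem:nets} give $\EE\nd{\Pi_S^\perp\G}\le\EE\nd{\G}\le C\sqrt{\df}$. Now use \eqref{cond} and Gaussian concentration.
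\end{proof}

\begin{lem}[Two ridge sums]\label{lem:two}
Let $\E,\E'$ be ridge sums with subspaces $S,S'$, and let $\Pi=\Pi_{S+S'}$. Let $M$ be a deterministic self-adjoint operator on the tensor space with $\tr M=0$, $\nop M\le1$ and Hilbert--Schmidt norm at most $\varphi$. For $t\ge1$ put $\theta=(\varphi\sqrt t+t)^{1/2}$. With probability at least $1-Ce^{-t}$,
\[|\ip{\E}{M\E'}|\le C\big(\theta\alpha(\E)+\nF{\Pi\E}\big)\big(\theta\alpha(\E')+\nF{\Pi\E'}\big).\]
\end{lem}
\begin{proof}
Condition on $\mathscr F_{S+S'}$. This fixes the two brackets, which we call $h$ and $h'$. If one vanishes, so does the corresponding tensor. Otherwise let $\W=\E/h\pm\E'/h'$. As in \eqref{cond}, $\W$ is distributed as $\Pi\W+\gamma\Pi^\perp\G$ with $\gamma=\|z/h\pm z'/h'\|_2/n$. The triangle inequality gives $\theta\gamma+\nF{\Pi\W}\le2$. In this representation,
\[\ip{\W}{M\W}=\ip{\Pi\W}{M\Pi\W}+2\gamma\ip{\Pi^\perp\G}{M\Pi\W}+\gamma^2\ip{\G}{\Pi^\perp M\Pi^\perp\G}.\]
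The first term is at most $4$ in absolute value. The second is centered Gaussian with standard deviation at most $4\gamma$. For the third, $|\tr(\Pi^\perp M\Pi^\perp)|=|\tr(\Pi M)|\le6$. By the Hanson--Wright inequality, with probability at least $1-Ce^{-t}$,
\[|\ip{\W}{M\W}|\le4+C\gamma\sqrt t+C\gamma^2\theta^2\le C.\]
Subtracting the quadratic forms for the two signs bounds $4|\ip{\E}{M\E'}|/(hh')$.
\end{proof}

The spread does not obey the triangle inequality. The next lemma is the substitute that makes chaining possible.

\begin{lem}[Combinations of ridge sums]\label{lem:sum}
For $k\ge1$ let $\mathscr E_k$ be a deterministically indexed family of at most $e^{C_0k\df}$ ridge sums, said to have \emph{level} $k$. With probability at least $1-Ce^{-\df}$, every finite linear combination of elements $\E_a\in\mathscr E_{k_a}$ satisfies
\[\Phi\Big(\sum_ac_a\E_a\Big)\le C'\sum_a|c_a|\,k_a\,w(\E_a),\qquad w(\E):=\alpha(\E)\sqrt N+\nd{\E},\]
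where $C'$ depends only on $C_0$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:two} to all $\E\in\mathscr E_k$, $\E'\in\mathscr E_l$ and $M\in\mathfrak M$, with $\varphi=F$ and $t=C_1(k+l)\df$. For $C_1$ large in terms of $C_0$, the total failure probability over all $k,l$ is at most $Ce^{-\df}$. We have $\theta^2\le2C_1klN$. Also $S+S'\subset\mathbb T_{12\mathbf r}$, so \eqref{split} gives $\nF{\Pi\E}\le6^{3/2}\nd{\E}$, and likewise for $\E'$. Hence
\[|\ip{\E}{M\E'}|\le C'\,k\,w(\E)\cdot l\,w(\E').\]
Expand $\ip{\sum_ac_a\E_a}{M\sum_ac_a\E_a}$ by bilinearity and use Lemma \ref{lem:nets}(iii) to bound the spread. The dual norm is bounded by the triangle inequality.
\end{proof}

\subsection{Single-Index Models (Proof of Theorem \ref{thm:sim})}\label{app:sim}
Put $\E(\V)=\frac1n\sum_i\ip{\A_i}{\V}\A_i-\V$ and $\E_0=\frac1n\sum_i(y_i-\mu\ip{\A_i}{\Xs})\A_i$. Then
\[\Hg(\U)-(\U-\mu\Xs)=\E(\U-\mu\Xs)-\E_0.\]
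Place $\E_0$ and all $\E(\V)$, $\V\in\mathscr V$, at level $1$. By Lemma \ref{lem:one}(i) with $t=C\df$ and a union bound, $w(\E_0)\le C\sigma\sqrt{N/n}$ and $w(\E(\V))\le C\sqrt{N/n}$ for all $\V\in\mathscr V$.

The map $\E(\cdot)$ is linear. By Lemma \ref{lem:nets}(ii), $\U-\mu\Xs$ is a combination of elements of $\mathscr V$ whose coefficients have absolute sum at most $2\nF{\U-\mu\Xs}$. Lemma \ref{lem:sum} therefore gives
\[\Phi\big(\Hg(\U)-(\U-\mu\Xs)\big)\le C\sqrt{N/n}\,\big(\nF{\U-\mu\Xs}+\sigma\big)\qquad\text{for all }\U\in\Tr.\]
This proves (i). In (ii) the term $\E_0$ is absent, and the remaining events do not involve $\Xs$.\qed

\subsection{ReLU Regression (Proof of Theorem \ref{thm:relu})}\label{app:relu}
Define
\[\E(\X,\V)=\frac2n\sum_i\mathbf 1\{\ip{\A_i}{\X}>0\}\ip{\A_i}{\V}\A_i-\V.\]
Then $\Hg(\U)-(\U-\Xs)=\E(\nor(\Xs),\U-\Xs)$. By linearity in $\V$, it suffices to show $\Phi(\E(\X,\V))\le1/28$ for all $\X\in\Tr\cap\Sp$ and $\V\in\K$.

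Let $\X_{(k)}$ be a point of $\mathscr N_k$ nearest to $\X$. Let $k_0$ be a constant chosen below; we may assume $n\ge Ck_0\df$ and $L>k_0$. For $\V\in\mathscr V$ write
\begin{equation}\label{chain}
\E(\X,\V)=\E(\X_{(k_0)},\V)+\sum_{k=k_0+1}^L\D_k+\D_*,
\end{equation}
where $\D_k=\E(\X_{(k)},\V)-\E(\X_{(k-1)},\V)$ and $\D_*=\E(\X,\V)-\E(\X_{(L)},\V)$.

\paragraph{The first term.} The ridge sums $\E(\X',\V)$ with $(\X',\V)\in\mathscr N_{k_0}\times\mathscr V$ form a family of level $k_0$. They have mean zero, by the symmetry $\A_i\mapsto-\A_i$. Lemma \ref{lem:one}(i) with $t=Ck_0\df$ gives $w\le C\sqrt{k_0N/n}$ for all of them.

\paragraph{A bound for increments.} Each remaining term has the form $\D=\frac2n\sum_iv_i\ip{\A_i}{\V}\A_i$ with $v\in\{0,\pm1\}^n$. Suppose $v$ has at most $pn$ nonzero entries, where $\df/n\le p\le1$. On the event of Lemma \ref{lem:sub}(i), the sum of $\ip{\A_i}{\W}^2$ over the support of $v$ is at most $Cn\sqrt p$ for every $\W\in\K$. So $\alpha(\D)\le Cp^{1/4}/\sqrt n$, and $\nd{\D}\le C\sqrt p$ by Cauchy--Schwarz. Since $N\le n$,
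\begin{equation}\label{inc}
w(\D)\le Cp^{1/4}.
\end{equation}
The case $p=1$ shows that \eqref{inc} also holds for $p>1$.

\paragraph{The terms $\D_k$.} These are ridge sums indexed by $\V\in\mathscr V$ and by pairs in $\mathscr N_k\times\mathscr N_{k-1}$ at distance at most $5\cdot4^{-k}$. They form a family of level $k$. For a fixed pair, the size of the support of $v$ is binomial with mean at most $Cn4^{-k}$. By the Chernoff bound and a union bound over all pairs and all $k\le L$, it is at most $C(n4^{-k}+k\df)\le Cnk2^{-k}$. Hence $w(\D_k)\le C(k2^{-k})^{1/4}$.

\paragraph{The term $\D_*$.} By Lemma \ref{lem:sub}(ii), its vector $v$ has at most $CL\df$ nonzero entries. There are at most $e^{CL^2\df}$ such vectors. For each \emph{deterministic} $v$ and each $\V\in\mathscr V$, the tensor $\D$ is a ridge sum with $S=\operatorname{span}(\V)$. So $\D_*$ belongs to a family of level $L^2$, and $w(\D_*)\le C(L2^{-L})^{1/4}$.

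\medskip
All these events and that of Lemma \ref{lem:sum} hold together with probability at least $1-Ce^{-\df}$. Expand $\V\in\K$ over $\mathscr V$ by Lemma \ref{lem:nets}(ii), use \eqref{chain} for each term, and apply Lemma \ref{lem:sum} to the whole sum. This gives
\[\Phi(\E(\X,\V))\le C\Big(k_0^{3/2}\sqrt{N/n}+\sum_{k>k_0}k^{5/4}2^{-k/4}+L^{9/4}2^{-L/4}\Big),\]
with $C$ independent of $k_0$. First choose $k_0$ large. Then take $n/N$ large, which also makes $L$ large. The right side is then at most $1/28$.\qed

\subsection{One-Bit Sensing (Proof of Theorem \ref{thm:1b})}\label{app:1b}
Let $\E(\U,\X)$ denote $\Hg(\U)-(\U-\X)$ when the true tensor is $\X$. For $\U,\X\in\Tr\cap\Sp$ take nearest points $\U',\X'\in\mathscr N_L$. Then
\[\E(\U,\X)=\E(\U',\X')+\D-(\U-\U')+(\X-\X'),\qquad\D=\frac{\sqrt{\pi/2}}n\sum_iv_i\A_i.\]
By Lemma \ref{lem:sub}(ii), $v\in\{0,\pm2,\pm4\}^n$ has at most $CL\df$ nonzero entries.

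The ridge sums $\E(\U',\X')$ form a family of level $L$. Apply Lemma \ref{lem:one}(ii) to all of them, with $t=CL\df$ and $s^2=\nF{\U'-\X'}+t/n$. This gives $w(\E(\U',\X'))\le Cs\sqrt{LN/n}$, and $s^2\le\nF{\U-\X}+CL\df/n$.

The tensors $\D$, indexed by deterministic $v$, form a family of level $L^2$. They satisfy $\alpha(\D)\le C\sqrt{L\df}/n$. By Cauchy--Schwarz and Lemma \ref{lem:sub}(i), $\nd{\D}\le CL^{3/2}\df/n$. So $w(\D)\le CL^{3/2}N/n$.

Finally, $\U-\U'$ and $\X-\X'$ lie in $2\cdot4^{-L}\operatorname{conv}\mathscr V$. The elements of $\mathscr V$ are ridge sums of level $1$ with $z=0$ and $w\le1$. Lemma \ref{lem:sum} now gives
\[\Phi(\E(\U,\X))\le Cs\sqrt{L^3N/n}+CL^{7/2}N/n+C4^{-L}\le\tfrac1{28}\nF{\U-\X}+CL^{7/2}N/n,\]
where the last step is the arithmetic--geometric mean inequality.\qed

\section{Proof of the Anchor Bound (Proposition \ref{pro:fresh})}\label{app:fresh}
The tensor $\E=\Z-\Y$ is a ridge sum with $S=\operatorname{span}(\U,\Xs)$. Lemma \ref{lem:one} with $t=\ell\ud$ gives the bound on $\nd{\E}$, together with
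\[\alpha(\E)\le Cs/\sqrt n,\qquad\nF{\Pi_S\E}\le Cs\sqrt{\ell\ud/n}.\]
Fix $j$, write $E,Z,Y$ for the mode-$j$ unfoldings, and put $\delta_j=s\sqrt{\ell(\sqrt D+d_j)/n}$. Let the columns of $V$ be an orthonormal basis of the row space of $Z$, and let $\tau=\nF{\E}^2/d_j$.

\paragraph{Two random bounds.} For a unit vector $u$, the operator $M_u\E=\E\times_j(uu^\top-I/d_j)$ is traceless. Its operator norm is at most $1$, and its Hilbert--Schmidt norm is at most $\sqrt{D/d_j}$. Also $\ip{\E}{M_u\E}=u^\top(EE^\top-\tau I)u$. Apply Lemma \ref{lem:two} with $\E'=\E$ and $t=C\ell d_j$ to all $u$ in a $1/4$-net of size at most $9^{d_j}$. This gives $\nop{EE^\top-\tau I}\le C\delta_j^2$.

Next, $\EE\nop{\M_j(\Pi_S^\perp\G)V}\le\EE\nop{\M_j(\G)V}\le2\sqrt{d_j}$. By \eqref{cond} and Gaussian concentration, $\nop{EV}\le C\delta_j$. Both bounds hold with probability at least $1-Ce^{-\ell\ud}$.

\paragraph{A deterministic step.} Since $Y(I-VV^\top)=-E(I-VV^\top)$,
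\[YY^\top-\tau I=(YV)(YV)^\top+R,\qquad R=EE^\top-\tau I-(EV)(EV)^\top,\qquad\nop R\le C\delta_j^2.\]
The matrix $YV$ has rank at most $r_j$. By Weyl's inequality, all eigenvalues of $YY^\top-\tau I$ after the first $r_j$ are at most $\nop R$. So every unit vector $u$ in the range of $I-Q_j(\Y)$ satisfies $\|u^\top YV\|_2^2\le2\nop R$. Then $\|u^\top Z\|_2=\|u^\top ZV\|_2\le\|u^\top YV\|_2+\nop{EV}$, which proves
\begin{equation}\label{opb}
\nop{(I-Q_j(\Y))Z}\le C\delta_j.
\end{equation}

Since $Z$ has rank at most $r_j$, \eqref{opb} gives $\nF{\Z\times_j(I-Q_j(\Y))}\le C\sqrt{r_j}\,\delta_j\le Cs\sqrt{\ell N_0/n}$. With \eqref{tele}, this is the second claim. Any $u$ in the column space of $Z$ equals $Zv$ with $\|v\|_2\le\|u\|_2/\Lm(\Z)$. So \eqref{opb} implies alignment when $\Lm(\Z)\ge C\max_j\delta_j$, which is the last claim.\qed

\section{Proofs of the Lower Bounds (Theorem \ref{thm:low}, Proposition \ref{pro:red})}\label{app:low}
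\begin{proof}[Proof of Theorem \ref{thm:low}]
Let $h_\gamma$ be the orthonormal Hermite polynomials in the covariates. Expanding $p$ in them and using Cauchy--Schwarz gives $\mathrm{Adv}_k^2=\sum_{|\gamma|\le k}\EE(\EE_1[h_\gamma\mid y])^2$.

Under $\mathbb P_1$, the vector $y$ is independent of $\Z$. Given $(\Z,y)$ the $\A_i$ are independent, and the part of $\A_i$ orthogonal to $\Z$ is standard Gaussian. So for a multi-index $\beta$ with $|\beta|=a$,
\[\EE_1[h_\beta(\A_i)\mid\Z,y]=\sqrt{a!/\beta!}\;\Z^\beta\zeta_a(y_i),\qquad\zeta_a(y):=\EE[h_a(g)\mid f(g)=y].\]
Write the square using an independent copy $\Z'$, and sum over $\beta$ by the multinomial theorem. With $c_a=\EE\zeta_a(y_1)^2$ and $[x^m]$ denoting a coefficient,
\[\mathrm{Adv}_k^2=\sum_{m=0}^k\EE\ip{\Z}{\Z'}^m\cdot[x^m]\Big(\sum_{a\ge0}c_ax^a\Big)^n.\]
Moments of Rademacher sums are nonnegative and dominated by Gaussian moments, so $0\le\EE\ip{\Z}{\Z'}^m\le(m^3/D)^{m/2}$. Also $[x^m](1-x)^{-n}\le(2en/m)^m$ for $1\le m\le n$.

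In case (i), $c_a=(\lambda^2/(1+\lambda^2))^a\le\lambda^{2a}$. The $m$-th term is thus at most $(2en\lambda^2\sqrt{m/D})^m\le q^m$. In case (ii), $c_a=0$ for odd $a$ and $c_a\le1$ for even $a$. Only $m=2l$ contributes, and that term is at most $(2en/l)^l(8l^3/D)^l\le q^l$. Sum the geometric series.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:red}]
Draw $\Z_2,\dots,\Z_r$, add $\lambda\sum_{l\ge2}\ip{\A_i}{\Z_l}$ to each of the first $n$ responses, and run the estimator on them. Put $\W=\widehat\X-\lambda\sum_{l\ge2}\Z_l$.

Under $\mathbb P_1$, with $\Z_1=\Z$, the estimator receives data from the model in the statement. The Gram matrix $G$ of the $\Z_l$ satisfies $\EE\nF{G-I}^2\le r^2/d^3\le1/d$. So with probability at least $0.9-1/d$ we have both $\nop G\le2$ and $\nF{\widehat\X-\X}\le\lambda\sqrt r/10$. On this event $\sum_l\ip{\widehat\X-\X}{\Z_l}^2\le\lambda^2r/50$, so at most $0.08r$ indices have $|\ip{\widehat\X-\X}{\Z_l}|>\lambda/2$.

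The joint law of $(\Z_1,\dots,\Z_r,\widehat\X)$ is invariant under permutations of the $\Z_l$. Hence, with probability at least $0.82-1/d$, the event holds and $l=1$ is not such an index. In that case $\W=\lambda\Z+(\widehat\X-\X)$ satisfies $\ip{\W}{\Z}\ge\lambda/2$ and $\nF{\W}\le2\lambda\sqrt r$.

Now average $y_i\ip{\A_i}{\nor(\W)}$ over the other $n$ observations. Its conditional mean is at least $\lambda/(4\sqrt r)$ in the case just described, and is $0$ under $\mathbb P_0$. Its conditional variance is at most $6/n$. Threshold at $\lambda/(8\sqrt r)$ and apply Chebyshev's inequality.
\end{proof}

\section{Technical Lemmas}
Let $\W\in\mathbb T_{2p\mathbf r}$ for an integer $p$. Splitting each of its three column spaces into $p$ orthogonal parts writes $\W$ as a sum of $p^3$ orthogonal elements of $\mathbb T_{2\mathbf r}$. Therefore
\begin{equation}\label{split}
\ip{\E}{\W}\le p^{3/2}\nd{\E}\nF{\W}.
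\end{equation}

\begin{lem}[Nets]\label{lem:nets}\leavevmode
\begin{enumerate}
\item[(i)] \citep{rss} For $0<\epsilon<1$, every subset of $\K$ has an $\epsilon$-net of size at most $(C/\epsilon)^{8\df}$, and $\EE\nd{\G}\le C\sqrt{\df}$. In particular, for $k\ge1$ the set $\Tr\cap\Sp$ has a $4^{-k}$-net $\mathscr N_k$ of size at most $e^{Ck\df}$.
\item[(ii)] There is $\mathscr V\subset\K$ with $|\mathscr V|\le e^{C\df}$ and $\K\subset2\operatorname{conv}\mathscr V$.
\item[(iii)] There is a set $\mathfrak M$ of at most $e^{C\df}$ self-adjoint traceless operators, each of operator norm at most $1$ and Hilbert--Schmidt norm at most $F$, such that $\spr(\E)^2\le8\max_{M\in\mathfrak M}|\ip{\E}{M\E}|$ for all $\E$.
\end{enumerate}
\end{lem}
\begin{proof}
(ii) Let $\mathscr V$ be a $1/6$-net of $\K$. By \eqref{split} with $p=2$, we have $\nd{\E}\le\max_{\V\in\mathscr V}\ip{\E}{\V}+\frac12\nd{\E}$ for all $\E$. Comparing support functions gives the inclusion.

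(iii) Fix $j$, and let $\mathscr B$ be the set of symmetric $d_j\times d_j$ matrices of rank at most $r_j$ and operator norm at most $1$. Each is a product $W_1W_2^\top$ of two $d_j\times r_j$ contractions. By the volume bound for the factors, $\mathscr B$ has a $1/4$-net $\mathscr B_0$ in operator norm of size at most $e^{Cr_jd_j}$. The difference between $B\in\mathscr B$ and its net point is a sum of two elements of $\frac14\mathscr B$. Hence $\sup_{\mathscr B}|\ip BG|\le2\max_{\mathscr B_0}|\ip BG|$ for every matrix $G$.

Take $G=\M_j(\E)\M_j(\E)^\top-\nF{\E}^2I/d_j$. For projectors $P,P'$ of rank $r_j$,
\[\nF{\E\times_jP}^2-\nF{\E\times_jP'}^2=\ip{P-P'}{G}\le4\max_{B\in\mathscr B_0}|\ip BG|.\]
Finally $\ip BG=2\ip{\E}{M\E}$, where $M\E=\frac12\E\times_j(B-\tr(B)I/d_j)$. These operators, over all $j$ and $B\in\mathscr B_0$, have the stated properties.
\end{proof}

\begin{lem}[Subsets and sign changes]\label{lem:sub}
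Let $n\ge2\df$. With probability at least $1-Ce^{-\df}$:
\begin{enumerate}
\item[(i)] $\sum_{i\in J}\ip{\A_i}{\V}^2\le C\big(\df+|J|\log(en/|J|)\big)$ for all $\V\in\K$ and all nonempty $J\subset[n]$;
\item[(ii)] for all $\X\in\Tr\cap\Sp$ and $\X'\in\mathscr N_L$ with $\nF{\X-\X'}\le4^{-L}$, at most $CL\df$ indices satisfy $\ip{\A_i}{\X}\ip{\A_i}{\X'}\le0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For fixed $J$, Chevet's inequality and Gaussian concentration bound the supremum over $\K$ by $C(|J|+\df+t)$ with probability at least $1-e^{-t}$. Take $t=\df+2|J|\log(en/|J|)$ and sum over $J$.

(ii) Such an index has $|\ip{\A_i}{\X'}|\le2^{-L}$ or $|\ip{\A_i}{\X-\X'}|>2^{-L}$. The number of the first kind is binomial with mean at most $\df$. By the Chernoff bound it is at most $CL\df$ for all $\X'\in\mathscr N_L$. By (i) with $J=[n]$, the number of the second kind is at most $4^L\cdot Cn16^{-L}\le C\df$.
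\end{proof}

\end{document}
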